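\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\IT}{\operatorname{IT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}
\begin{center}
{\bfseries\Large Preservation of stability for Fourier-Mukai transforms
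of holomorphic triples on elliptic curves}
\par\medskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize{\sc Abstract.}
Garc\'ia-Prada, Hern\'andez Ruip\'erez, Pioli and Tejero Prieto asked whether the Fourier-Mukai transform on an elliptic curve preserves the stability of holomorphic triples. We show that it does not in general. For triples of type $(n_1,n_2,d_1,d_2)$ with $d_1d_2>0$ and $\Delta=n_2d_1-n_1d_2>0$, we prove that stability is preserved for every value of the parameter as soon as $\max(|d_1|,|d_2|)>\Delta(\Delta-1)/2$. This bound is optimal for every even $\Delta\geq4$. Without the bound, we give a necessary and sufficient numerical condition for the transform to identify the semistable triples for two given values of the parameter. No coprimality is assumed.
\end{quote}

\section{Introduction}

On an elliptic curve $C$, the Fourier-Mukai transform \cite{Mu} takes stable bundles of non-zero degree to stable bundles. By functoriality it also acts on holomorphic triples $T=(E_1,E_2,\Phi)$, where $\Phi\colon E_2\to E_1$ is a map of vector bundles. The stability of a triple depends on a real parameter $\alpha$ \cite{BG}. Garc\'ia-Prada, Hern\'andez Ruip\'erez, Pioli and Tejero Prieto proved that the transform preserves stability when $\alpha$ is close to an end of its range and certain ranks and degrees are coprime \cite[Theorems 3.14 and 3.19]{GHPT}. They showed that polystability can be lost for direct sums, and left open the case of stable triples and general $\alpha$.

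In this paper we answer that question. Let $n_i$ and $d_i$ be the rank and degree of $E_i$, and put $\Delta=n_2d_1-n_1d_2$. We assume $d_1d_2>0$, which is necessary for the transform $\widehat T$ to be a triple of bundles. We also assume $\Delta>0$; otherwise $\Phi$ is an isomorphism for every stable triple, a case covered by \cite[Theorem 3.22]{GHPT}. Our main result, Theorem \ref{main}, says that if
\[
\max(|d_1|,|d_2|)>\binom{\Delta}{2},
\]
then for every $\alpha$ there is an $\hat\alpha$ such that all $\alpha$-stable triples have $\hat\alpha$-stable transforms. If there are no strictly $\alpha$-semistable triples, this gives an isomorphism of moduli spaces. The result is sharp: for every even $\Delta\geq4$ there is a stable triple with $\max(d_1,d_2)=\binom\Delta2$ whose transform is not stable for any $\hat\alpha$ (Theorem \ref{sharp}).

Several earlier works are close to ours. Polishchuk \cite{Po} used the action of $SL_2(\Z)$ on the derived category to compare special moduli spaces of triples. Hern\'andez Ruip\'erez and Tejero Prieto \cite{HT} treated coherent systems for small and large parameters, without coprimality. Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite{MRR} described the manifold of Bridgeland stability conditions for triples on an elliptic curve, and the corresponding moduli spaces were constructed in \cite{BR}. Autoequivalences act on that manifold, so $\widehat T$ is stable for \emph{some} Bridgeland condition. The problem here is to decide when it is stable in the original sense. For sheaves on surfaces, failure of preservation and preservation after a large twist were studied by Yoshioka \cite{Yo}.

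The paper is organised as follows. In Section \ref{weights} we let the two bundles of a triple carry different weights, as in \cite{AG}, and show that transforms act linearly on the weights. This is a concrete form of the action just mentioned, and we prove it directly.

In Section \ref{walls} we determine the walls in the three-dimensional cone of weights of a given type. The main step is an arithmetic bound for the rays along which two walls meet.

Section \ref{pres} contains the results on preservation of stability. We first give a necessary and sufficient numerical criterion for each pair $(\alpha,\hat\alpha)$. It removes the coprimality hypotheses of \cite{GHPT} and leads to the main theorem. We then construct the counterexamples. They also show that, for fixed ranks, stability is preserved in all positive degrees if and only if $n_2=1$. Section \ref{nahm} records the consequences for vortices.

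The ground field is $\mathbb C$ throughout.

\section{Fourier-Mukai transforms and weighted stability}\label{weights}

\subsection{Fourier-Mukai transform}

We identify $C$ with its dual and write $\cS\colon D(C)\to D(C)$ for the Fourier-Mukai functor whose kernel is the Poincar\'e bundle. Put $\ch E=(\rk E,\deg E)$ and
\[
(n,d)\wedge(n',d')=nd'-dn',
\]
so that $\chi(E,F)=\ch E\wedge\ch F$. On Chern characters $\cS$ acts by $(n,d)\mapsto(d,-n)$.

By a \emph{transform} we mean a composition of $\cS^{\pm1}$, shifts and tensor products with line bundles. We use the following standard facts (see \cite{At,Mu,Br} and \cite[Section 2]{HT}). Every transform acts on Chern characters by an element of $SL_2(\Z)$, and every element occurs. A transform takes semistable sheaves to shifts of semistable sheaves, where torsion sheaves count as semistable of slope $+\infty$. A bundle $E$ is called $\IT_i$ if $\widehat E=\cS(E)[i]$ is a bundle. It is $\IT_0$ (resp.\ $\IT_1$) exactly when all its Harder-Narasimhan slopes are positive (resp.\ negative).

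\subsection{Holomorphic triples}

We allow the components of a triple $T=(E_1,E_2,\Phi)$ to be arbitrary coherent sheaves, so that triples form an abelian category. The map is omitted from the notation when it is clear. The \emph{type} of $T$ is $(\ch E_1,\ch E_2)\in\Z^4$, also written $(n_1,n_2,d_1,d_2)$. For triples $T,T'$ of types $w=(w_1,w_2)$ and $w'=(w_1',w_2')$ one has
\[
\sum_{i=0}^2(-1)^i\dim\Ext^i(T,T')=\chi(w,w'):=w_1\wedge w_1'+w_2\wedge w_2'-w_2\wedge w_1',
\]
and $\Ext^2(T,T')$ is a quotient of $\Ext^1(E_2,E_1')$ \cite[Section 3]{BGG}. In particular $\Ext^1(T,T')\neq0$ whenever $\chi(w,w')<0$.

\begin{defin}
A weight is a pair $u=(u_1,u_2)$ of vectors $u_i=(a_i,b_i)\in\R^2$. Put
\[
\delta=u_2\wedge u_1,\qquad \theta_u(w)=u_1\wedge w_1+u_2\wedge w_2,
\]
and write $\theta_u(T)$ for the value on the type of $T$. The weight is positive if $a_1,a_2,\delta>0$. For a positive weight, $T$ is $u$-semistable if $\theta_u(T)=0$ and $\theta_u(T')\leq0$ for all subtriples $T'$. It is $u$-stable if moreover $T\neq0$ and the inequality is strict for $T'\neq0,T$.
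\end{defin}

This is the stability of \cite{AG}, written in the manner of King \cite{Ki}. The $u$-semistable triples form an abelian category $\cA_u$ of finite length, closed under extensions, whose simple objects are the stable ones. Two of them are S-equivalent if they have the same Jordan-H\"older factors.

For triples of a fixed type and $\alpha>0$, the $\alpha$-(semi)stability of \cite{BG} is (semi)stability for the positive weight
\begin{equation}\label{ualpha}
u(\alpha)=\bigl((1,\tau),(1,\tau')\bigr),\qquad
\tau=\mu_\alpha(T)=\frac{d_1+d_2+\alpha n_2}{n_1+n_2},\qquad \tau'=\tau-\alpha .
\end{equation}

For a positive weight put $\tau_i=b_i/a_i$ and $\sigma=(b_1+b_2)/(a_1+a_2)$. Then $\tau_2<\sigma<\tau_1$. With $\kappa=a_1(\tau_1-\sigma)=a_2(\sigma-\tau_2)>0$ we have
\begin{equation}\label{sigma}
\theta_u(F_1,F_2)=\sum_{i=1}^2a_i(\deg F_i-\sigma\rk F_i)+\kappa(\rk F_2-\rk F_1).
\end{equation}

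\begin{lemma}\label{slopes}
Let $u$ be a positive weight and $T$ a triple.
\begin{itemize}
\item[(i)] If $\theta_u\leq0$ on all subtriples of $T$, then $E_1,E_2$ are locally free, $\mu_{\max}(E_1)\leq\tau_1$ and $\mu_{\max}(E_2)\leq\sigma$.
\item[(ii)] If $\theta_u\geq0$ on all quotients of $T$, then $\mu_{\min}(E_2)\geq\tau_2$ and $\mu_{\min}(E_1)\geq\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first two claims follow by testing the torsion subtriple and the subtriples $(F,0)$. If $F\subset E_2$ were semistable of slope greater than $\sigma$, then \eqref{sigma} would give $\theta_u(\Phi(F),F)>0$.

(ii) The first claim follows by testing the quotients $(0,F)$. Suppose that $F$ is a semistable quotient of $E_1$ of slope less than $\sigma$, and let $J$ be the image of $E_2$ in $F$. Then the quotient $(F,J)$ has $\theta_u<0$ by \eqref{sigma}.
\end{proof}

\begin{lemma}\label{local}
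Let $u$ be a positive weight and $T$ a triple. Then $\theta_u$ attains a maximum on the subtriples of $T$. For all $u'$ close enough to $u$, every subtriple with $\theta_u<0$ has $\theta_{u'}<0$.
\end{lemma}

\begin{proof}
Subsheaves of $E_i$ have bounded rank, and their degrees are bounded above. Since $a_1,a_2>0$, the subtriples on which $\theta_{u'}\geq0$ for some $u'$ in a small neighbourhood of $u$ have only finitely many types. Both claims follow.
\end{proof}

\subsection{Fourier-Mukai transforms for triples}

A transform $\Psi$ acts on morphisms of $D(C)$, and we write $\Psi T=(\Psi E_1,\Psi E_2,\Psi\Phi)$. As in \cite{GHPT}, a triple is $\IT_i$ if both its bundles are, and then $\widehat T=\cS T[i]$.

\begin{thm}\label{transport}
Let $\Psi$ be a transform inducing $g\in SL_2(\Z)$, and suppose that $u$ and $gu=(gu_1,gu_2)$ are positive weights. There is a unique even shift of $\Psi$ which takes the semistable bundles with slope in $[\tau_2,\tau_1]$ to bundles. It induces an exact equivalence $\cA_u\iso\cA_{gu}$.
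\end{thm}

\begin{proof}
Let $\cB_u$ be the category of bundles with all Harder-Narasimhan slopes in $[\tau_2,\tau_1]$. If $F\in\cB_u$ is semistable, then $\ch F$ is a non-negative combination of $u_1$ and $u_2$. Hence $g\ch F$ has positive rank, and $\Psi F=F'[2j_F]$ with $F'\in\cB_{gu}$ semistable. If $G\in\cB_u$ is semistable of larger slope, then $\Hom(F,G)\neq0$. Thus $\Ext^{2j_G-2j_F}(F',G')\neq0$, which forces $j_F=j_G$. It follows that $j_F$ is constant, and after a shift it is zero. The same argument applies to $\Psi^{-1}$. So $\Psi$ is an equivalence $\cB_u\to\cB_{gu}$, and both it and its inverse preserve short exact sequences.

Let $T\in\cA_u$. By Lemma \ref{slopes} its components lie in $\cB_u$, so $X=\Psi T$ is a triple with components in $\cB_{gu}$, and $\theta_{gu}(X)=\theta_u(T)=0$. Let $X'\subset X$ maximise $\theta_{gu}$. Then $\theta_{gu}$ is non-negative on the quotients of $X'$ and non-positive on the subtriples of $X/X'$. Lemma \ref{slopes} bounds the slopes of the components of $X'$ from below and those of $X/X'$ from above. The opposite bounds are inherited from $X$. Hence all these components lie in $\cB_{gu}$, and $\Psi^{-1}X'$ is a subtriple of $T$. Therefore $\theta_{gu}(X')=\theta_u(\Psi^{-1}X')\leq0$, and $X\in\cA_{gu}$. Exchanging $\Psi$ and $\Psi^{-1}$ finishes the proof.
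\end{proof}

\begin{corol}\label{weighted}
Let $\alpha>0$ and suppose that $\tau'>0$ in \eqref{ualpha}. Then $T$ is $\alpha$-stable (semistable, polystable) if and only if it is $\IT_0$ and $\widehat T$ is stable (semistable, polystable) for the weight $((\tau,-1),(\tau',-1))$.\qed
\end{corol}

Since $\tau\neq\tau'$, this weight is never a multiple of one of the form \eqref{ualpha}. We must therefore understand how stability varies with the weight.

\section{Walls and chambers}\label{walls}

In this section $v=(v_1,v_2)$ is a type with $n_1,n_2>0$ and $\Delta=v_2\wedge v_1=-\chi(v,v)>0$.

\subsection{The cone of weights}

For a weight $u$ and a class $w\in\Z^4$ put
\[
x_u(w)=w_2\wedge(u_1+u_2),\qquad y_u(w)=(u_1+u_2)\wedge w_1,\qquad z_u(w)=u_2\wedge w_2 .
\]
If $u$ is positive and $w$ is the type of a $u$-semistable triple, these three numbers are non-negative by Lemma \ref{slopes}. If $\delta\neq0$ and $\theta_u(w)=\theta_u(w')=0$, then
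\begin{gather}
\delta w_1=y_u(w)u_1+z_u(w)(u_1+u_2),\qquad \delta w_2=x_u(w)u_2+z_u(w)(u_1+u_2),\label{inverse}\\
-\delta\,\chi(w,w')=x_u(w)y_u(w')+y_u(w)z_u(w')+z_u(w)x_u(w').\label{euler}
\end{gather}
One checks \eqref{inverse} by pairing with $u_1$ and $u_2$, and \eqref{euler} follows by substitution.

Let $V=\{u:\theta_u(v)=0\}$, and write $x,y,z$ for $x_u(v),y_u(v),z_u(v)$. These are linear coordinates on $V$, with
\begin{equation}\label{coords}
\Delta u_1=xv_1+z(v_1-v_2),\qquad \Delta u_2=yv_2-z(v_1-v_2),\qquad \Delta\delta=xy+yz+zx .
\end{equation}
The \emph{cone of weights} of $v$ is $K=\{u\in V: x,y,z>0\}$. For $u=u(\alpha)$ we find
\begin{equation}\label{line}
(n_1+n_2)(x,y,z)=\bigl(2\Delta-\alpha n_2(n_1-n_2),\ 2\Delta+\alpha n_1(n_1-n_2),\ \alpha n_1n_2-\Delta\bigr).
\end{equation}
So $u(\alpha)\in K$ exactly when $\alpha_m<\alpha<\alpha_M$, where
\[
\alpha_m=\frac{\Delta}{n_1n_2},\qquad \alpha_M=\Bigl(1+\frac{n_1+n_2}{|n_1-n_2|}\Bigr)\alpha_m ,
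\]
and $\alpha_M=\infty$ if $n_1=n_2$. This is the usual range, outside which there are no $\alpha$-stable triples \cite{BG}.

Not every weight in $K$ is positive, but one transform makes them all so. Choose a transform $\Psi_0$ whose matrix $g_0$ sends $v_1-v_2$ to $(0,h)$ with $h>0$. Then $g_0v_1$ and $g_0v_2$ both have rank $\Delta/h$. By \eqref{coords} the first entries of $g_0u_1$ and $g_0u_2$ are $x/h$ and $y/h$, so $g_0u$ is positive for all $u\in K$. We normalise $\Psi_0$ to take semistable bundles of class $v_1$ to bundles.

For $u\in K$, we call a morphism $T=(E_2\to E_1)$ of $D(C)$ of type $v$ \emph{$u$-(semi)stable} if $\Psi_0T$ is a $g_0u$-(semi)stable triple. Let $\cM(u)$ be the set of isomorphism classes of $u$-semistable objects of type $v$. By \eqref{inverse}, $v_1$ lies in the cone spanned by $u_1$ and $u_2$. So Theorem \ref{transport}, applied to $\Psi\Psi_0^{-1}$, gives the following.

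\begin{lemma}\label{compare}
Let $\Psi$ be a transform with matrix $g$ which takes semistable bundles of class $v_1$ to bundles. Let $u\in K$ be such that $gu$ is positive. Then $T$ is $u$-(semi)stable if and only if $\Psi T$ is a $gu$-(semi)stable triple. This correspondence respects Jordan-H\"older filtrations.\qed
\end{lemma}

In particular the two definitions agree when $u$ is positive. The numbers $\Delta$, $\delta$, $\theta_u(w)$, $x_u(w)$, $y_u(w)$, $z_u(w)$ are $SL_2(\Z)$-invariant. \emph{In the proofs of this section we therefore replace $v$ by $g_0v$}, so that all weights in $K$ are positive and all objects are triples of bundles.

\begin{defin}
For $w\in\Z^4$ not proportional to $v$, the wall $W_w$ is the set of $u\in K$ such that
\[
\theta_u(w)=0,\qquad 0\leq x_u(w)\leq x,\qquad 0\leq y_u(w)\leq y,\qquad 0\leq z_u(w)\leq z .
\]
A chamber is a connected component of the complement of all the walls in $K$.
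\end{defin}

Each wall is closed in $K$ and lies in the rational plane $\{u\in V:\theta_u(w)=0\}$. For $u\in K$ put
\[
p=\frac{xy}{\delta},\qquad q=\frac{yz}{\delta},\qquad r=\frac{zx}{\delta}.
\]
By \eqref{coords}, these functions identify the set of rays of $K$ with the open triangle $p,q,r>0$, $p+q+r=\Delta$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] Let $u\in W_w$, and let $\xi=x_u(w)/x$, $\eta=y_u(w)/y$, $\zeta=z_u(w)/z$, which lie in $[0,1]$. Then $p(\xi-\eta)$, $q(\eta-\zeta)$ and $r(\zeta-\xi)$ are integers.
\item[(ii)] The wall $W_w$ is non-empty for only finitely many $w$.
\item[(iii)] Let $u,u'\in K$ and $T\in\cM(u)\setminus\cM(u')$. Then there are a point $s\neq u'$ of the segment $[u,u']$ and a wall $W_w\ni s$ such that $T\in\cM(s)$ and $\theta_{u'}(w)>0$.
\item[(iv)] Stability and semistability are constant on each chamber.
\end{itemize}
\end{lemma}

\begin{proof}
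From \eqref{inverse} and \eqref{euler} we get
\begin{gather*}
v_1\wedge w_1=q(\eta-\zeta),\qquad v_2\wedge w_2=r(\zeta-\xi),\qquad (v_1-v_2)\wedge(w_1-w_2)=p(\xi-\eta),\\
\chi(v,w)=-(p\eta+q\zeta+r\xi).
\end{gather*}
This proves (i). These four integers have absolute value at most $\Delta$. They determine all the $v_i\wedge w_j$, and hence $w$. This proves (ii).

If $T\in\cM(s)$ has a subtriple $T'$ of type $w$ with $\theta_s(w)=0$, then $T'$ and $T/T'$ are $s$-semistable. So either $w$ is proportional to $v$, or $s\in W_w$. For (iii), take the last point $s$ of the segment at which $T$ is semistable. Lemma \ref{local} gives a subtriple with $\theta_s=0$ and $\theta_{u'}>0$, as required. In the same way, the locus in a chamber where $T$ is semistable is open as well as closed. On that locus $T$ is stable exactly when it has no proper non-zero subtriple of type proportional to $v$. This proves (iv).
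\end{proof}

\subsection{Crossing a wall}

We now show that every wall really changes the set of semistable objects. The method of reversing a destabilising extension is taken from the work of Bradlow, Garc\'ia-Prada, Gothen and Heinloth on chains \cite{BGGH}.

Let $s\in K$, and suppose that $w$ and $v-w$ are types of non-zero $s$-semistable triples. Then
\begin{equation}\label{negative}
\chi(w,v-w)<0 .
\end{equation}
Indeed, the three terms on the right of \eqref{euler} are non-negative. Suppose they all vanish. Then $x_s(w)>0$ implies $y_s(w)=y_s(v)>0$, and likewise after cyclic permutation of $x,y,z$. As $w\neq0$, this gives $w=v$, a contradiction.

\begin{lemma}\label{reverse}
Let $s\in V$ be a positive weight, $X\in\cA_s$ a triple of type $v$, and $u\in V$. Suppose that $\chi(w,v-w)<0$ whenever $w$ is the sum of the types of some of the Jordan-H\"older factors of $X$ and $\theta_u(w)>0$. Then $X$ is S-equivalent to a triple which is semistable for $s+\epsilon(u-s)$ for all small $\epsilon>0$. The hypothesis always holds if $s\in K$.
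\end{lemma}

\begin{proof}
For $Y$ S-equivalent to $X$, let $m(Y)$ be the maximum of $\theta_u$ on the subobjects of $Y$ in $\cA_s$, and let $\ell(Y)$ be the least length of a subobject attaining it. Both take finitely many values. Choose $Y$ with $m(Y)$ minimal and, subject to this, with $\ell(Y)$ maximal. By Lemma \ref{local} it suffices to show that $m(Y)=0$.

Suppose $m(Y)>0$. Let $Y'$ attain the maximum and have length $\ell(Y)$, and put $Y''=Y/Y'$. Then $\theta_u<m(Y)$ on the proper subobjects of $Y'$, and $\theta_u\leq0$ on the subobjects of $Y''$. By hypothesis there is a non-split extension
\[
0\to Y''\to Z\to Y'\to0 .
\]
A subobject $Z'\subset Z$ has $\theta_u(Z')\leq m(Y)$, with equality only if it maps onto $Y'$. In that case $Z'\cap Y''\neq0$, because the extension does not split, so $Z'$ is longer than $Y'$. Thus either $m(Z)<m(Y)$, or $m(Z)=m(Y)$ and $\ell(Z)>\ell(Y)$. Both contradict the choice of $Y$. The last assertion is \eqref{negative}.
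\end{proof}

For $\alpha$-stability, existence results are given in \cite{PP,BGGH}. We need one for all weights, so we include a proof.

\begin{prop}\label{exist}
For every $u\in K$ there is a $u$-stable object of type $v$.
\end{prop}

\begin{proof}
We first show that $\cM(u)\neq\emptyset$. Consider the positive weight $s=(v_1,v_2)$, which lies on the face $z=0$ of $K$. The triple $(E_1,0)\oplus(0,E_2)$, with $E_i$ semistable of class $v_i$, is $s$-semistable. A sum of types of its Jordan-H\"older factors has the form $w=(\lambda_1v_1,\lambda_2v_2)$ with $0\leq\lambda_i\leq1$, and
\[
\theta_u(w)=z_u(v)(\lambda_2-\lambda_1),\qquad \chi(w,v-w)=-\lambda_2(1-\lambda_1)\Delta .
\]
So Lemma \ref{reverse} applies, and $\cM(u_0)\neq\emptyset$ for some $u_0\in K$.

Suppose that $\cM(u)=\emptyset$. Consider the points $s'\in[u_0,u]$ which have $\cM(s')\neq\emptyset$ and lie on a wall $W_w$ with $\theta_u(w)\neq0$. By Lemma \ref{basic} they form a finite non-empty set. Take the one nearest to $u$. Lemma \ref{reverse} gives a semistable triple just beyond it, and Lemma \ref{basic}(iii) then gives a nearer point of the set. This is a contradiction.

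Let $\mathfrak T_v$ be the stack of triples of bundles of type $v$ with $\Hom(E_1,E_2)=0$. By Serre duality it is a vector bundle of rank $\Delta$ over an open substack of the stack of pairs $(E_1,E_2)$. The latter is irreducible of dimension $0$, so $\mathfrak T_v$ is irreducible of dimension $\Delta$. In each of the finitely many chambers choose a weight with $\sigma$ irrational. By Lemma \ref{slopes} its semistable triples lie in $\mathfrak T_v$, where they form a non-empty open substack. Hence a general $T\in\mathfrak T_v$ is semistable in every chamber, and so on all of $K$.

Suppose that such a $T$ has a proper non-zero subtriple $T'$ with $\theta_u(T')=0$. The linear function $u'\mapsto\theta_{u'}(T')$ is non-positive on the open cone $K$, so it vanishes on $V$. Thus $T'$ has type $\lambda v$ with $0<\lambda<1$, and there are finitely many possible $\lambda$. Using a weight with $\sigma$ irrational, we see that $T'\in\mathfrak T_{\lambda v}$, that $T/T'\in\mathfrak T_{(1-\lambda)v}$, and that $\Ext^2(T/T',T')=0$. The stack of such extensions has dimension
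\[
\bigl(\lambda^2+(1-\lambda)^2+\lambda(1-\lambda)\bigr)\Delta<\Delta .
\]
So a general $T$ is $u$-stable.
\end{proof}

\begin{corol}\label{effective}
Let $s$ be any positive weight, and let $w\in\Z^4$ satisfy $\theta_s(w)=0$. If $x_s(w)$, $y_s(w)$, $z_s(w)$ are non-negative, then $w$ is the type of an $s$-semistable triple. If they are positive, it is the type of an $s$-stable triple.
\end{corol}

\begin{proof}
If all three are positive, then $w_1,w_2$ have positive rank and $\chi(w,w)<0$, by \eqref{inverse} and \eqref{euler}. So Proposition \ref{exist} and Lemma \ref{compare} apply to $w$.

Now suppose that one of them is zero. According as it is $z_s(w)$, $x_s(w)$ or $y_s(w)$, write $w$ as
\[
(w_1,0)+(0,w_2),\qquad (w_2,w_2)+(w_1-w_2,0)\qquad\text{or}\qquad (w_1,w_1)+(0,w_2-w_1).
\]
By \eqref{inverse}, each non-zero summand is the type of a triple $(F,0)$, $(0,F)$ or $(F,F,\Id)$, with $F$ semistable of slope $\tau_1$, $\tau_2$ or $\sigma$ respectively. These triples are $s$-semistable, the last one by \eqref{sigma}.
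\end{proof}

\begin{thm}\label{crit}
Let $u,u'\in K$.
\begin{itemize}
\item[(i)] $\cM(u)\subset\cM(u')$ if and only if $\theta_{u'}(w)=0$ for every $w$ such that $W_w$ meets $[u,u']$.
\item[(ii)] Every chamber is an open convex polyhedral cone.
\item[(iii)] If $u$ lies in a chamber $Q$, then all $u$-stable objects of type $v$ are $u'$-stable if and only if $u'\in Q$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The condition is sufficient by Lemma \ref{basic}(iii). Suppose that it fails. Let $s$ be the point of $[u,u']$ nearest to $u$ which lies on a wall $W_w$ with $\theta_{u'}(w)\neq0$. By Corollary \ref{effective} there are $s$-semistable triples of types $w$ and $v-w$. Let $X$ be their direct sum. If $s=u$, then $X\in\cM(u)\setminus\cM(u')$.

Otherwise $s$ lies strictly between $u$ and $u'$, and $\theta_u(w)\neq0$. Lemma \ref{reverse} gives a triple $Y$, S-equivalent to $X$, which is semistable for $s+\epsilon(u-s)$. Some term $Y'$ of a Jordan-H\"older filtration of $Y$ in $\cA_s$ has $\theta_u(Y')\neq0$. This number must be negative, so $\theta_{u'}(Y')>0$ and $Y\notin\cM(u')$. If $Y$ were not $u$-semistable, Lemma \ref{basic}(iii) would give a wall $W_{w'}$ through a point strictly between $u$ and $s$, with $\theta_u(w')>0$. Then $\theta_{u'}(w')<0$, contrary to the choice of $s$. So $Y\in\cM(u)\setminus\cM(u')$.

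(ii) Let $u,u'$ lie in one chamber, and suppose that an interior point of $[u,u']$ lies on $W_w$. Rotating the segment slightly about that point, we may assume $\theta_{u'}(w)\neq0$. Then (i) contradicts Lemma \ref{basic}(iv). So the chamber is convex. It is polyhedral because its boundary lies in finitely many planes.

(iii) Sufficiency is Lemma \ref{basic}(iv). Suppose $u'\notin Q$. Then $\overline Q$ has a two-dimensional face meeting $K$, with plane $H$, such that $u'$ lies on $H$ or on the side opposite to $Q$. Choose $s$ in the relative interior of this face and not on a rational ray. Then $H$ is the only rational plane through $s$, and $\Z^4\cap\Ker\theta_s$ spans a plane $\Pi\ni v$.

Since $s$ lies on a wall, Corollary \ref{effective} shows that $v=w^1+\dots+w^k$, where the $w^j\in\Pi$ are types of $s$-stable triples, not all proportional to $v$. At least one lies on each side of $\R v$. So we can pick one of them, $w$, not proportional to $v$, such that either $k=2$ or the remaining ones are not all on one ray. In the second case $v-w$ is interior to the cone $\Pi\cap\{x_s,y_s,z_s\geq0\}$. The functions $x_s,y_s,z_s$ are positive at $v$, and hence on the whole interior of this cone. In both cases, therefore, $w$ and $v-w$ are types of $s$-stable triples $T'$ and $T''$.

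After exchanging $T'$ and $T''$ if necessary, $\theta_u(w)<0\leq\theta_{u'}(w)$. By \eqref{negative} there is a non-split extension $0\to T'\to T\to T''\to0$. Its only proper non-zero subobject in $\cA_s$ is $T'$. By Lemma \ref{local}, $T$ is stable at the points of $Q$ near $s$, and hence at $u$. It is not $u'$-stable.
\end{proof}

\subsection{Edges of chambers}

\begin{prop}\label{edges}
\begin{itemize}
\item[(i)] Each of the three open two-dimensional faces of $\overline K$ has a neighbourhood whose intersection with $K$ lies in a single chamber.
\item[(ii)] Let $Q$ be a chamber. If an edge of $\overline Q$ is not an edge of $\overline K$, then $\Delta\geq3$ and the edge is spanned by a weight $u\in K\cap\Z^4$ with
\[
x+2z\leq\binom\Delta2,\qquad y+2z\leq\binom\Delta2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) The subset $\{q<1,\ r<1\}$ of $K$ is connected. It meets no wall $W_w$, because Lemma \ref{basic}(i) would give $\xi=\eta=\zeta$, that is, $w=\xi v$. As $u$ approaches a point with $z=0$ and $x,y>0$, both $q$ and $r$ tend to $0$. This settles the face $z=0$, and the other two are treated in the same way.

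(ii) By (i) the edge meets $K$. Consider one of the two faces of $\overline Q$ containing it. Its intersection with $K$ is covered by walls. A wall with a different plane meets the face in at most a ray, and walls are closed in $K$, so the walls with the same plane as the face already cover it. Hence the edge lies on two walls $W_w$ and $W_{w'}$ with different planes, which means that $v,w,w'$ are linearly independent. In particular the edge is rational. Let $u\in\Z^4$ be its primitive generator.

With the notation of Lemma \ref{basic}, consider the matrix
\[
M=\begin{pmatrix}1&1&1\\ \xi&\eta&\zeta\\ \xi'&\eta'&\zeta'\end{pmatrix}.
\]
It is invertible by \eqref{inverse}. If $p<1$, its first two columns would be equal by Lemma \ref{basic}(i). The same holds for $q$ and $r$ with the other pairs of columns. Thus
\begin{equation}\label{one}
p,q,r\geq1,
\end{equation}
and $\Delta\geq3$.

We also have $|\det M|\leq1$. Indeed, $\det M$ is affine in each entry, so it is enough to check this when all entries are $0$ or $1$. In that case each of the last two rows is congruent modulo $(1,1,1)$ to zero or to plus or minus a standard basis vector.

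The four linear forms $\theta_u,x_u,y_u,z_u$ on $\Z^4$ are obtained from the forms $w\mapsto u_i\wedge w_j$ by a unimodular substitution. So their determinant is $\pm\delta^2$. As $u$ is primitive, there is $w''\in\Z^4$ with $\theta_u(w'')=1$. Evaluating the four forms on $w'',v,w,w'$, we obtain
\[
\delta^2\leq\delta^2\,|\det(w'',v,w,w')|=xyz\,|\det M|\leq xyz .
\]
Since $pq=y\cdot xyz/\delta^2$, this gives $y\leq pq$, and similarly $z\leq qr$ and $x\leq rp$. Using \eqref{one} and $p+q+r=\Delta$, we conclude that
\[
y+2z\leq q(p+2r)=q(2\Delta-p-2q)\leq q(2\Delta-1-2q)\leq\frac{(2\Delta-1)^2}{8}=\binom\Delta2+\frac18 .
\]
As $y+2z$ is an integer, it is at most $\binom\Delta2$. Exchanging $q$ and $r$ gives the bound for $x+2z$.
\end{proof}

\section{Preservation of stability}\label{pres}

We keep the assumptions $n_1,n_2,\Delta>0$, and suppose in addition that $d_1,d_2>0$. Negative degrees reduce to this case by passing to the dual triple $(E_2^\vee,E_1^\vee,\Phi^\vee)$, of type $(n_2,n_1,-d_2,-d_1)$. This operation preserves $\Delta$ and $\alpha$-(semi)stability \cite{BG}, exchanges $\IT_0$ and $\IT_1$, and commutes with $T\mapsto\widehat T$ up to pull-back by $-\Id_C$ \cite{Mu}.

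\subsection{A numerical criterion}

The transformed type is $(d_1,d_2,-n_1,-n_2)$, and we denote its range of parameters by $(\hat\alpha_m,\hat\alpha_M)$. Parameters $\alpha$ and $\hat\alpha$ are taken in their open ranges unless we say otherwise. We write $\cN_\alpha$ and $\widehat\cN_{\hat\alpha}$ for the moduli spaces of semistable triples of the original and the transformed type.

The weight which $\cS$ takes to the one defining $\hat\alpha$-stability is
\[
\hat u(\hat\alpha)=\bigl((-\hat\tau,1),(\hat\alpha-\hat\tau,1)\bigr)\in K,\qquad \hat\tau=\frac{\hat\alpha d_2-n_1-n_2}{d_1+d_2}.
\]
Consider the linear forms $A=a_2-a_1$ and $B=b_2-b_1$. By \eqref{coords}, $a_1+a_2$ and $b_1+b_2$ are positive on $K$. So the rays of $K\cap\{A=0\}$ are those of the $u(\alpha)$, and the rays of $K\cap\{B=0\}$ are those of the $\hat u(\hat\alpha)$. The two families are disjoint, since $B(u(\alpha))=-\alpha<0$.

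We call $\alpha$ \emph{generic} if $u(\alpha)$ lies in a chamber. By Corollary \ref{effective}, this is the case whenever all $\alpha$-semistable triples of type $v$ are stable.

\begin{thm}\label{criterion}
Let $u=u(\alpha)$ and $\hat u=\hat u(\hat\alpha)$.
\begin{itemize}
\item[(i)] All $\alpha$-semistable triples of type $v$ are $\IT_0$ with $\hat\alpha$-semistable transform if and only if $\theta_{\hat u}(w)=0$ whenever $W_w$ meets $[u,\hat u]$.
\item[(ii)] The functor $\cS$ gives a bijection from the $\alpha$-semistable triples of type $v$ to the $\hat\alpha$-semistable triples of the transformed type if and only if $\theta_u(w)=\theta_{\hat u}(w)=0$ whenever $W_w$ meets $[u,\hat u]$. It then induces an isomorphism $\cN_\alpha\iso\widehat\cN_{\hat\alpha}$ which identifies the stable loci.
\item[(iii)] Let $\alpha$ be generic. All $\alpha$-stable triples of type $v$ are $\IT_0$ with $\hat\alpha$-stable transform if and only if $[u,\hat u]$ meets no wall, that is, $u$ and $\hat u$ lie in the same chamber. In this case (ii) applies.
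\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{compare}, an object $T$ of type $v$ is $\hat u$-(semi)stable exactly when $\cS T$ is an $\hat\alpha$-(semi)stable triple of bundles. So the three equivalences follow from Theorem \ref{crit}. Under the condition in (ii), the subtriples of $\Psi_0T$ on which the two weights vanish are the same, for every $T\in\cM(u)$. Hence stability and S-equivalence correspond. By cohomology and base change, $\cS$ and its inverse act on families of these triples, and so give inverse morphisms of moduli spaces.
\end{proof}

By Lemma \ref{basic}(ii) and its proof, each of these conditions involves an explicit finite set of classes $w$.

\subsection{Preservation of stability for small and large $\alpha$}

As in \cite{GHPT}, we write $\alpha_m^+$ and $\alpha_M^-$ for values close enough to the ends of the range.

\begin{thm}\label{ends}
The Fourier-Mukai transform induces an isomorphism $\cN_{\alpha_m^+}\iso\widehat\cN_{\hat\alpha_m^+}$. If $(n_1-n_2)(d_1-d_2)>0$, it also induces an isomorphism $\cN_{\alpha_M^-}\iso\widehat\cN_{\hat\alpha_M^-}$. Both identify the stable loci.
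\end{thm}

\begin{proof}
The coordinates of $u(\alpha)$ are given by \eqref{line}. Those of $\hat u(\hat\alpha)$ are given by the same formula with $d_i,\hat\alpha$ in place of $n_i,\alpha$. At the lower ends of the ranges both weights tend to points of the open face $z=0$. At the upper ends both tend to points of the open face $x=0$ if $n_1>n_2$ and $d_1>d_2$, and of the open face $y=0$ if $n_1<n_2$ and $d_1<d_2$. Now apply Proposition \ref{edges}(i) and Theorem \ref{criterion}(iii).
\end{proof}

\subsection{Preservation of stability for all $\alpha$}

\begin{thm}\label{main}
Suppose that $\max(d_1,d_2)>\binom\Delta2$. Then for every $\alpha\in(\alpha_m,\alpha_M)$ there is an $\hat\alpha\in(\hat\alpha_m,\hat\alpha_M)$ with the following properties.
\begin{itemize}
\item[(i)] Every $\alpha$-stable triple of type $v$ is $\IT_0$, and its transform is $\hat\alpha$-stable.
\item[(ii)] Every $\hat\alpha$-semistable triple of the transformed type is the transform of an $\alpha$-semistable triple.
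\item[(iii)] If $\alpha$ is generic, $\cS$ induces an isomorphism $\cN_\alpha\iso\widehat\cN_{\hat\alpha}$ which identifies the stable loci.
\end{itemize}
\end{thm}

\begin{proof}
There are finitely many chambers, their union is dense in $K$, and $A$ does not vanish identically on $V$. So there is a chamber $Q$ which meets $\{A>0\}$ and has $u(\alpha)$ in its closure. We claim that $Q$ meets $\{B=0\}$.

If $\Delta\leq2$, then $Q=K$ by Proposition \ref{edges}(ii), and the claim is clear. Let $\Delta\geq3$. Some edge of $\overline Q$ has $A>0$. Suppose that $B\leq0$ on this edge.

The edges of $\overline K$ are spanned by the weights $(v_1,0)$, $(0,v_2)$ and $(v_1-v_2,v_2-v_1)$. On these, $(A,B)$ equals $-v_1$, $v_2$ and $2(v_2-v_1)$. Only the third can have $A>0\geq B$, and then $n_2>n_1$ and $d_1\geq d_2$. This gives
\[
\max(d_1,d_2)=d_1\leq n_2d_1-n_1d_2=\Delta\leq\binom\Delta2,
\]
contrary to the hypothesis.

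Our edge is therefore spanned by an integral weight $u$ as in Proposition \ref{edges}(ii). For this weight $A\geq1$ and $B\leq0$, so
\begin{align*}
d_1&\leq Ad_1-Bn_1=(u_2-u_1)\wedge v_1=y+2z\leq\tbinom\Delta2,\\
d_2&\leq Ad_2-Bn_2=(u_2-u_1)\wedge v_2=x+2z\leq\tbinom\Delta2 .
\end{align*}
This is again a contradiction. Thus $B$ takes a positive value on $\overline Q$. It is negative at $u(\alpha)$, and the claim follows.

Choose $\hat\alpha$ with $\hat u(\hat\alpha)\in Q$. By Lemma \ref{local}, a $u(\alpha)$-stable object is stable for nearby weights of $K$, and hence throughout $Q$. An object which is semistable in $Q$ is semistable at $u(\alpha)\in\overline Q$. Together with Lemma \ref{compare}, this proves (i) and (ii). If $\alpha$ is generic then $u(\alpha)\in Q$, and Theorem \ref{criterion} gives (iii).
\end{proof}

Tensoring a triple with a line bundle changes neither $\Delta$ nor $\alpha$-stability. So every type satisfies the hypothesis after an explicit twist. When $E_2$ is a line bundle, no bound is needed.

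\begin{thm}\label{pairs}
Let $n_2=1$. For every $\alpha$, generic or not, put $\hat\alpha=\alpha/(\tau d_2)$, with $\tau$ as in \eqref{ualpha}. Then $\cS$ induces an isomorphism $\cN_\alpha\iso\widehat\cN_{\hat\alpha}$ which identifies the stable loci.
\end{thm}

\begin{proof}
The weights $u^t=u(\alpha)+t(0,v_2)$, for $0\leq t\leq\alpha/d_2$, are positive and lie in $K$. The last one is $\tau\hat u(\hat\alpha)$. Suppose that $u^t\in W_w$. By \eqref{inverse}, each of $w_2$ and $v_2-w_2$ is zero or has positive rank. Since $n_2=1$, one of them is zero. Hence $v_2\wedge w_2=0$, and $\theta_{u^t}(w)$ does not depend on $t$. So Theorem \ref{criterion}(ii) applies.
\end{proof}

\subsection{Stable triples whose transform is not stable}

\begin{ex}\label{example}
Let $L,M,N$ be line bundles of degrees $1,4,6$, and let $\Phi\colon L\oplus M\to N$ be surjective. The triple $T=(N,L\oplus M,\Phi)$ is $\IT_0$, of type $(1,2,6,5)$. It is $\alpha$-stable for $8<\alpha<14=\alpha_M$, that is, for $-1<\tau'<1$. To see this, write $\theta=\theta_{u(\alpha)}$. The line bundle $\Ker\Phi$ has degree $-1$, so $\theta<0$ on the non-zero subtriples $(0,F)$. For a subtriple $(N',F)$ with $N'\neq0$ we have
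\[
\theta(N',F)\leq\theta(N,F)=-\theta\bigl(0,(L\oplus M)/F\bigr)\leq0,
\]
with equality throughout only for $T$ itself.

The transform has type $(6,5,-1,-2)$ and $\hat\alpha$-slope $(5\hat\alpha-3)/11$. Since $M\to N$ is injective, so is $\widehat M\to\widehat N$. The resulting subtriple $(\widehat M,\widehat M)$ has $\hat\alpha$-slope $\hat\alpha/2-1/4$, so it destabilises $\widehat T$ for all $\hat\alpha\geq0$. For $\hat\alpha<0$ the subtriple $(\widehat N,0)$ does so. Thus $\widehat T$ is not semistable for any real $\hat\alpha$.
\end{ex}

\begin{remark}
The example shows that the sign condition in Theorem \ref{ends} cannot be dropped. It also satisfies the hypotheses printed in \cite[Theorem 3.19]{GHPT}. That theorem should therefore be read with the assumption $n_1>n_2$ made in its proof.
\end{remark}

\begin{prop}\label{family}
Let $n_1\geq1$ and $n_2=m+1\geq2$. Let $k\geq1$ and $f>e>0$ be integers, and put
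\[
d_1=n_1k+f,\qquad d_2=n_2k+e,\qquad \rho=m(e+f)-2n_1e .
\]
Suppose that $d_1>d_2$ and $0<k\rho\leq e(f-e)$. Then there is an $\IT_0$ triple $T$ of type $(n_1,n_2,d_1,d_2)$, stable for some $\alpha$, such that $\widehat T$ is not $\hat\alpha$-stable for any real $\hat\alpha$. If $k\rho<e(f-e)$, then $\widehat T$ is not $\hat\alpha$-semistable for any real $\hat\alpha$.
\end{prop}

\begin{proof}
Let $\alpha_0=(e+f)/n_1$. The weight $s=u(\alpha_0)$ is $((1,k+\alpha_0),(1,k))$. If $L$ is a line bundle of degree $k$, then $(0,L)$ is $s$-stable. The complementary class $w=((n_1,d_1),(m,mk+e))$ has
\[
x_s(w)=\rho/n_1,\qquad y_s(w)=f-e,\qquad z_s(w)=e .
\]
By Corollary \ref{effective} it is the type of an $s$-stable triple $T'=(E_1,F)$. Since $\chi((0,L),T')=e-f<0$, there is a non-split extension
\[
0\to T'\to T\to(0,L)\to0 .
\]
Its only proper non-zero subobject in $\cA_s$ is $T'$. For $\alpha>\alpha_0$ we have $\tau'<k$, so $\theta_{u(\alpha)}(T')=\tau'-k<0$. By Lemma \ref{local}, $T$ is $\alpha$-stable for $\alpha$ slightly larger than $\alpha_0$.

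By Lemma \ref{slopes}, all slopes of $E_1$, $E_2$ and $F$ are at least $k$. So these bundles are $\IT_0$, and we have an exact sequence $0\to\widehat F\to\widehat E_2\to\widehat L\to0$. Suppose that $\widehat T$ is $\hat\alpha$-semistable. Then $\hat\alpha\geq\hat\alpha_m>0$. Put $\hat\tau'=\hat\tau-\hat\alpha$. Lemma \ref{slopes} gives
\[
\hat\tau'\leq\mu(\widehat L)=-\frac1k,\qquad \frac{\hat\tau+\hat\tau'}2\geq\mu(\widehat F)=-\frac m{mk+e}.
\]
If $\widehat T$ is stable, the first inequality is strict, because $(0,\widehat L)$ is a proper quotient of $\widehat T$. Therefore
\begin{align*}
0&=n_1+n_2+d_1(\hat\tau+\hat\tau')-(d_1-d_2)\hat\tau'\\
&\geq n_1+n_2-\frac{2md_1}{mk+e}+\frac{d_1-d_2}{k}=\frac{e(f-e)-k\rho}{k(mk+e)},
\end{align*}
with strict inequality in the stable case. Both assertions follow.
\end{proof}

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] For every even $\Delta\geq4$ there is a stable $\IT_0$ triple with $n_2d_1-n_1d_2=\Delta$ and $\max(d_1,d_2)=\binom\Delta2$ whose transform is not stable for any $\hat\alpha$.
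\item[(ii)] For all $n_1\geq1$ and $n_2\geq2$ there are stable $\IT_0$ triples of ranks $(n_1,n_2)$ whose transform is not semistable for any $\hat\alpha$.
\item[(iii)] If $n_1\geq n_2\geq2$, there are triples as in (ii) with $d_1$ arbitrarily large and $d_1\geq c\Delta^2$, where $c>0$ depends only on the ranks.
\end{itemize}
\end{thm}

\begin{proof}
In each case we apply Proposition \ref{family}.

(i) Take $n_1=n_2=\Delta$, $f=\Delta/2$ and $e=k=\Delta/2-1$. Then $\rho=1$ and $k\rho=e(f-e)$. Moreover $d_1=\binom\Delta2$ and $d_2=d_1-1$, so $n_2d_1-n_1d_2=\Delta$.

(ii) Take $k=1$, $e=m+1$ and $f$ large. The numbers $d_1-d_2$, $\rho$ and $e(f-e)-\rho$ all tend to $+\infty$ with $f$.

(iii) Let $e$ be large, and let $f$ be the least integer with $\rho>0$. Then $\rho\leq m$ and $m(f-e)=\rho+2(n_1-m)e>2e$. For $k=\lfloor2e^2/m^2\rfloor$ we get $d_1>d_2$ and $k\rho\leq2e^2/m<e(f-e)$. Finally $d_1\geq k$, whereas $\Delta=n_2f-n_1e=O(e)$.
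\end{proof}

Thus the bound in Theorem \ref{main} cannot be lowered for any even $\Delta\geq4$, and its quadratic order is needed even for fixed ranks $n_1\geq n_2\geq2$. We have not determined the exact optimal bound for odd $\Delta$. By (ii), Theorem \ref{pairs} extends to no other pair of ranks.

\subsection{Applications to bundles on $C\times\mathbb P^1$}

A triple $T$ determines an $SU(2)$-equivariant bundle $E_T$ on $C\times\mathbb P^1$, which is an extension of $E_2\boxtimes\mathcal O(2)$ by $E_1\boxtimes\mathcal O$. The K\"ahler classes on this surface form, up to scale, a family $\omega_\alpha$ with $\alpha>0$. If $E_1\not\simeq E_2$, then $T$ is $\alpha$-stable if and only if $E_T$ is slope-stable for $\omega_\alpha$ (see \cite{BG} and \cite[Theorem 3.4]{GHPT}). If $T$ is $\IT_0$, the Fourier-Mukai transform of $E_T$ relative to $\mathbb P^1$ is $E_{\widehat T}$ \cite[Proposition 3.10]{GHPT}. Hence we obtain the following.

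\begin{corol}
If $\max(d_1,d_2)>\binom\Delta2$, then for every $\alpha$ there is an $\hat\alpha$ such that the relative transform of each $\omega_\alpha$-stable bundle $E_T$, with $T$ of type $v$, is $\omega_{\hat\alpha}$-stable. The triples of Theorem \ref{sharp} give stable bundles whose relative transform is a bundle that is not stable for any K\"ahler class.\qed
\end{corol}

\section{Nahm transforms for triples}\label{nahm}

Give $C$ and its dual flat metrics of unit volume. By \cite[Theorem 3.1]{AG}, a triple is polystable for a positive weight $u$ if and only if it carries Hermitian metrics whose curvatures $F_1,F_2$ satisfy
\[
a_1\,i\Lambda F_1+\Phi\Phi^*=2\pi b_1\Id,\qquad a_2\,i\Lambda F_2-\Phi^*\Phi=2\pi b_2\Id .
\]
For $a_1=a_2=1$ these are the coupled vortex equations, with parameters $\tau=b_1$ and $\tau'=b_2$. Any solution of those makes the triple $(\tau-\tau')$-polystable \cite{BG}.

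The holomorphic triple underlying the Nahm transform of a solution on an $\IT$ triple $T$ is $\widehat T$ \cite[Theorem 2.12]{GHPT}. In \cite[Section 4.3]{GHPT} it is shown that certain reducible solutions do not transform into solutions. Example \ref{example} and Corollary \ref{weighted} give the following two statements.

\begin{corol}
\begin{itemize}
\item[(i)] There are irreducible solutions of the coupled vortex equations whose Nahm transform is defined, but is not complex gauge equivalent to a solution of these equations for any parameters.
\item[(ii)] If $T$ carries a solution with $\tau>\tau'>0$, then $T$ is $\IT_0$ and $\widehat T$ carries Hermitian metrics satisfying
\[
\tau\,i\Lambda F_1+\widehat\Phi\widehat\Phi^*=-2\pi\Id,\qquad \tau'\,i\Lambda F_2-\widehat\Phi^*\widehat\Phi=-2\pi\Id .
\]
\end{itemize}
\end{corol}

We do not claim that the metrics in (ii) are the $L^2$ metrics produced by the Nahm construction.

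\end{document}
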